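\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{remark}[thrm]{Remark}
\newtheorem{assumption}[thrm]{Assumption}
\newtheorem{example}[thrm]{Example}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\H{\mathbb{H}}
\def\Re{\operatorname{Re}}
\def\Var{\operatorname{Var}}
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\title{\Large\bf Spatial Central Limit Theorems for Critical Superprocesses:\\ Limit Laws, a Sharp Criterion and a Stable Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a critical superprocess whose mean semigroup is ergodic, at no prescribed rate, and whose survival probability satisfies an estimate of Kolmogorov type. We study $\langle f,X_t\rangle$ conditioned on survival. We first show, with no second moment assumption, that under any normalization the only possible non-zero limits are $W^{1/\alpha}L_1$, where $W$ is the Yaglom limit and $L_1$ is an independent strictly $\alpha$-stable variable. We then give a necessary and sufficient condition for the central limit theorem, and for its analogue under stable branching. For reversible motion it is the Kipnis--Varadhan condition. Under a non-degeneracy condition, it holds for all centred square integrable $f$ exactly when there is a spectral gap. Finally, we show that slow mixing produces a new phase: with quadratic branching and bounded $f$, the fluctuations can be of order $t^{1/\gamma}$ for any $\gamma\in(1,2)$, and every strictly $\gamma$-stable law occurs. The classification and the Gaussian criterion also hold for non-local superprocesses and branching particle systems.
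\end{abstract}

\section{Introduction}

\subsection{Motivation}

The long time behaviour of a critical multitype Galton--Watson process ${\bf Z}(n)$ with finite variance is described by three theorems, see \cite[Chapter V]{AN72}. The survival probability is of order $1/n$. Given survival, ${\bf Z}(n)/n$ converges to an exponential multiple of the left Perron eigenvector. If ${\bf w}$ is orthogonal to that eigenvector, then, given survival, ${\bf Z}(n)\cdot{\bf w}/\sqrt n$ converges to a Laplace distribution. The first two theorems extend those of Kolmogorov and Yaglom. The third, due to Ney, is the spatial central limit theorem. Athreya and Ney \cite{AN74} treated continuous time, and Asmussen and Hering \cite{AH} treated general type spaces under a uniform condition on the mean semigroup.

For superprocesses, the first two theorems go back to Evans and Perkins \cite{EP}. Ren, Song and Zhang \cite{RSZ} proved all three, assuming bounded second moments and intrinsic ultracontractivity. They name the spatial central limit theorem as their original motivation.

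The first two theorems have since been extended to stable branching \cite{RSS}, to non-local branching \cite{HHKW,HKMPR}, and to both together \cite{CKM}; see \cite{HP} for the genealogy. To our knowledge, the third theorem for superprocesses has stayed where \cite{RSZ} left it. This leaves three questions. Which limit laws are possible? Exactly when does the central limit theorem hold? What happens when it fails?

We take up these questions assuming only that the mean semigroup is ergodic and that the survival probability behaves as in Kolmogorov's estimate or its infinite variance version. Theorem \ref{t:class} answers the first question and Theorem \ref{t:iff} the second. Theorems \ref{t:slow} and \ref{t:diff} address the third. They show that the Laplace law is not universal, even for quadratic branching and bounded test functions. The reason is that a family which stays away from the bulk for a time $s$ has mass of order $s$. Heavy tails of return times therefore become heavy tails of mass. These are invisible in the Kolmogorov and Yaglom theorems, but they can dominate the fluctuations.

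Several ideas used below have antecedents. Conditioning a fixed time before the end, and then letting that time grow, is the method of \cite{RSZ}. Complex cumulants were used for stable limits of supercritical superprocesses in \cite{RSSZ}. Our use of convergence of types is in the spirit of Slack \cite{Slack}. For finitely many types and infinite variance, see Vatutin \cite{Vat}. When $W$ is exponential, our limits are the geometric stable laws of \cite{KMM}. The spatial motion is known to create stable behaviour of the population size itself in semipushed fronts \cite{FST}, through an unbounded eigenfunction. In Theorem \ref{t:diff} the eigenfunction is constant, and the closer analogy is with stable limits of additive functionals \cite{JKO}.

\subsection{Superprocesses and assumptions}

Let $\xi=\{\xi_t,\Pi_x\}$ be a Hunt process on a locally compact separable metric space $E$. The branching mechanism is $-k(x)z+R(x,z)$, where
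\[
R(x,z)=b(x)z^2+\int_0^\infty(e^{-zy}-1+zy)\,n(x,dy).
\]
Here $k$ and $b\ge0$ are bounded Borel functions, and $\sup_x\int(y\wedge y^2)\,n(x,dy)<\infty$. Put $T_tf(x)=\Pi_x[e^{\int_0^tk(\xi_s)ds}f(\xi_t)]$, and write $R(g)$ for the function $x\mapsto R(x,g(x))$. The superprocess $X=\{X_t,\P_\mu\}$ takes values in the finite measures on $E$. For bounded $g\ge0$ it satisfies $\P_\mu e^{-\langle g,X_t\rangle}=e^{-\langle V_tg,\mu\rangle}$, where
\begin{equation}\label{mild}
V_tg=T_tg-\int_0^tT_{t-s}R(V_sg)\,ds;
\end{equation}
see \cite[Chapter 2]{Li}. Let $v_t(x)=-\log\P_{\delta_x}(X_t=0)$. The next two assumptions are in force throughout.

\begin{assumption}\label{a:erg}
There are a Borel function $\phi:E\to(0,\infty)$ and a $\sigma$-finite measure $\nu$ with $T_t\phi=\phi$, $\nu T_t=\nu$ and $\langle\phi,\nu\rangle=1$. For every $x\in E$,
\[
\rho_t(x):=\sup_{|g|\le\phi}\left|\frac{T_tg(x)}{\phi(x)}-\langle g,\nu\rangle\right|\to0\quad\mbox{as }t\to\infty.
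\]
\end{assumption}

We write $\nu(g)=\langle g,\nu\rangle$, and $\|\cdot\|_p$ for the norm of $L^p(\nu)$. The mixing coefficient $\bar\rho(t):=\nu(\phi\rho_t)$ tends to $0$, but no rate is assumed.

\begin{assumption}\label{a:kol}
We have $v_t(x)<\infty$ for all $t>0$ and $x\in E$. The function $q_t:=\nu(v_t)$ is finite for large $t$, and is regularly varying with index $-1/\beta$ for some $\beta\in(0,1]$. Moreover, $v_t/q_t\to\phi$ in $L^1(\nu)$.
\end{assumption}

A non-zero finite measure $\mu$ is called \emph{admissible} if $\langle v_t,\mu\rangle/q_t\to\langle\phi,\mu\rangle<\infty$, that is, if Kolmogorov's estimate holds under $\P_\mu$. We fix an admissible $\mu$ and put $\P_{t,\mu}=\P_\mu(\cdot\mid X_t\ne0)$.

Let $\H=\{z\in\mathbb C:\Re z\ge0\}$. Powers are taken with the principal branch. For $r>0$, put
\[
F_r(z)=(z^{-\beta}+r)^{-1/\beta},\qquad F_r(0)=0.
\]
Each $F_r$ is a continuous injection of $\H$ into itself, and $F_rF_s=F_{r+s}$. We will see that $q_t\langle\phi,X_t\rangle$ converges under $\P_{t,\mu}$ to a variable $W>0$ with $Ee^{-zW}=1-F_1(z)$. When $\beta=1$, $W$ is standard exponential.

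The last assumption is used only where it is mentioned.

\begin{assumption}\label{a:mech}
There are $\alpha\in(1,2]$, $C<\infty$ and a bounded function $\kappa$ such that $R(x,z)\le C\kappa(x)z^\alpha$ for all $z\ge0$, and $z^{-\alpha}R(x,z)\to\kappa(x)$ as $z\downarrow0$.
\end{assumption}

It holds for $R(x,z)=\kappa(x)z^\alpha$. It also holds for every mechanism with bounded second moments, with $\alpha=2$ and $\kappa(x)=b(x)+\frac12\int y^2n(x,dy)$.

\subsection{Main results}

The \emph{exponent} of a real L\'evy process $L$ is the function $c$ with $Ee^{i\theta L_u}=e^{-uc(\theta)}$. All our limit theorems have the form
\begin{equation}\label{lim}
\left(q_t\langle\phi,X_t\rangle,\ a_t^{-1}\langle f,X_t\rangle\right)\big|_{\P_{t,\mu}}\stackrel{d}{\to}(W,L_W),
\end{equation}
where $L$ is a L\'evy process independent of $W$.

In the first theorem $f$ is any real Borel function such that $\langle|f|,X_t\rangle<\infty$ $\P_{\delta_x}$-a.s., for every $t>0$ and $\nu$-a.e.\ $x$. Every $f\in L^1(\nu)$ qualifies. We set $\langle f,X_t\rangle=0$ when the integral diverges.

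\begin{thrm}\label{t:class}
Let $a_t>0$ be arbitrary.
\begin{description}
\item[(i)] If $a_t^{-1}\langle f,X_t\rangle$ converges in distribution under $\P_{t,\mu}$ along a sequence $t\to\infty$, then \eqref{lim} holds along that sequence for some L\'evy process $L$. The law of $L$ does not depend on $\mu$.
\item[(ii)] If it converges as $t\to\infty$ to a limit that is not identically zero, then $L$ is strictly $\alpha$-stable for some $\alpha\in(0,2]$. Thus the limit in \eqref{lim} is $(W,W^{1/\alpha}L_1)$. Moreover, $a_{rt}/a_t\to r^{1/(\alpha\beta)}$ for every $r>0$.
\end{description}
\end{thrm}

A deterministic drift counts as strictly $1$-stable; this case contains the Yaglom theorem.

Under Assumption \ref{a:mech}, define
\[
I_f(s)=\int_0^s\nu\big(\kappa|T_rf|^\alpha\big)\,dr,\qquad 0\le s\le\infty.
\]

\begin{thrm}\label{t:iff}
Suppose that Assumption \ref{a:mech} holds and $f\in L^1(\nu)\cap L^\alpha(\nu)$.
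\begin{description}
\item[(i)] If $I_f(\infty)<\infty$, then \eqref{lim} holds with $a_t=q_t^{-1/\alpha}$ and
\begin{equation}\label{exponent}
c(\theta)=-\int_0^\infty\nu\big(\kappa\,(-i\theta T_sf)^\alpha\big)\,ds.
\end{equation}
In particular, $\langle f,X_t\rangle/\langle\phi,X_t\rangle^{1/\alpha}$ converges in distribution to $L_1$.
\item[(ii)] If $I_f(\infty)=\infty$, then $q_t^{1/\alpha}|\langle f,X_t\rangle|\to\infty$ in $\P_{t,\mu}$-probability.
\end{description}
\end{thrm}

When $\alpha=2$, $L_1$ is normal with variance $2I_f(\infty)$. If in addition $T_t$ is symmetric on $L^2(\nu)$, with generator $\mathcal L$, and $\kappa$ is constant, this variance is $\kappa\|(-\mathcal L)^{-1/2}f\|_2^2$. Its finiteness is the condition of Kipnis and Varadhan \cite{KV} for additive functionals.

The following corollary identifies what intrinsic ultracontractivity should be replaced by.

\begin{cor}\label{c:gap}
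Suppose that Assumption \ref{a:mech} holds, $\nu$ is finite and $\inf\kappa>0$. Let $L^\alpha_0=\{f\in L^\alpha(\nu):\nu(f)=0\}$. Then $q_t^{1/\alpha}\langle f,X_t\rangle$ converges in distribution under $\P_{t,\mu}$ for every $f\in L^\alpha_0$ if and only if there are $C,\delta>0$ with $\|T_tf\|_\alpha\le Ce^{-\delta t}\|f\|_\alpha$ for all $f\in L^\alpha_0$ and $t\ge0$.
\end{cor}

Slowly varying factors and space dependent indices are covered by a variant of Theorem \ref{t:iff}(i).

\begin{thrm}\label{t:rv}
Let $\psi$ be regularly varying at $0$ with index $\alpha\in(1,2]$. Suppose that $R(x,z)\le C\psi(z)$ for $z\le1$, and that $R(x,z)/\psi(z)\to\kappa(x)$ as $z\downarrow0$. Suppose also that $\phi$ and $f/\phi$ are bounded, and that $\int_0^\infty\|T_sf\|_p^p\,ds<\infty$ for some $p\in[1,\alpha)$. If $a_t\to\infty$ and $\psi(1/a_t)\sim q_t$, then \eqref{lim} holds with the exponent \eqref{exponent}.
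\end{thrm}

We turn to the case $I_f(\infty)=\infty$, with quadratic branching, so that $\alpha=2$ and $\kappa=b$. When $\phi$ and $f/\phi$ are bounded and $\nu(f)=0$, we always have $I_f(s)\le C\int_0^s\bar\rho(r)\,dr$. Condition \eqref{feel} below says that $f$ does feel the slow mixing.

\begin{thrm}\label{t:slow}
Suppose that $R(x,z)=b(x)z^2$, that $\phi$ and $f/\phi$ are bounded, and that $\nu(f)=0$. Suppose that $I_f$ is regularly varying at infinity with index $2-\gamma$, where $\gamma\in(1,2]$, and that
\begin{equation}\label{feel}
s\bar\rho(s)=O(I_f(s)),\qquad s\to\infty.
\end{equation}
Choose $a_t\to\infty$ with $I_f(a_t)/a_t^2\sim q_t$.
\begin{description}
\item[(i)] If $\gamma=2$, then \eqref{lim} holds with $c(\theta)=\theta^2$.
\item[(ii)] If $\gamma<2$, then the laws of $a_t^{-1}\langle f,X_t\rangle$ under $\P_{t,\mu}$ are tight as $t\to\infty$. The exponent of every subsequential limit in \eqref{lim} satisfies
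\[
C^{-1}|\theta|^\gamma\le\Re c(\theta)\le|c(\theta)|\le C|\theta|^\gamma,\qquad\theta\in\R.
\]
Hence no normalization gives a Laplace limit, and if there is a limit as $t\to\infty$, then $L$ is strictly $\gamma$-stable.
\end{description}
\end{thrm}

Part (ii) does not assert convergence. Theorem \ref{t:diff} below proves it for a family of diffusions.

Our last general result concerns the non-local superprocesses and branching Markov particle systems defined in \cite[Section 2]{HKMPR}. There $T_t$ denotes the mean semigroup. For particle systems we put $v_t(x)=\P_{\delta_x}(X_t\neq0)$, and $\mu$ is a finite counting measure.

\begin{thrm}\label{t:part}
Let $X$ be a non-local superprocess or a branching Markov particle system satisfying Assumptions \ref{a:erg} and \ref{a:kol}. Then Theorem \ref{t:class} holds. Suppose further that $f\in L^1(\nu)$ and that
\[
\sigma_s^2(f):=\int_E\Var_{\delta_x}\langle f,X_s\rangle\,\nu(dx)<\infty\quad\mbox{for all }s>0.
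\]
Then $\sigma_s^2(f)$ increases to a limit $\sigma^2\in[0,\infty]$. If $\sigma^2<\infty$, then \eqref{lim} holds with $a_t=q_t^{-1/2}$ and $c(\theta)=\sigma^2\theta^2/2$. Otherwise $q_t^{1/2}|\langle f,X_t\rangle|\to\infty$ in $\P_{t,\mu}$-probability.
\end{thrm}

\subsection{Examples}

\begin{example}{\rm
In \cite{RSZ} and \cite{RSS}, $\rho_t$ decays exponentially and uniformly, $\phi$ is bounded and $\nu$ is finite. Kolmogorov's estimate is proved there for every finite initial measure. Applying it to $\nu$ and to point masses, and using Scheff\'e's lemma, gives Assumption \ref{a:kol}. Theorem \ref{t:iff}(i) then contains the central limit theorem of \cite{RSZ}. Theorem \ref{t:rv} supplies one for the mechanisms $\kappa(x)z^{\gamma(x)}$ of \cite{RSS}.
}\end{example}

\begin{example}{\rm
Let $\xi$ be conservative, and suppose that its law converges in total variation to $\nu$ from every starting point. Let $k=0$. Let $R(x,z)=R(z)$ be regularly varying at $0$ with index $1+\beta$, with $\int^\infty dz/R(z)<\infty$. Then $\phi=1$, and $v_t\equiv q_t$ is determined by $\int_{q_t}^\infty dz/R(z)=t$. Assumptions \ref{a:erg} and \ref{a:kol} hold however slow the mixing is, and every non-zero finite measure is admissible.
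}\end{example}

As a special case of the last example, fix $\gamma>1$ and take
\begin{equation}\label{sde}
d\xi_t=dw_t-\Big(\gamma-\frac12\Big)\frac{\operatorname{sgn}\xi_t}{1+|\xi_t|}\,dt,\qquad \nu(dx)=(\gamma-1)(1+|x|)^{1-2\gamma}dx,
\end{equation}
where $w$ is a Brownian motion on $\R$. Let $R(z)=bz^2$ with $b>0$. Then $q_t=1/(bt)$, so the Kolmogorov and Yaglom theorems do not depend on $\gamma$. The fluctuations have a phase transition at $\gamma=2$.

\begin{thrm}\label{t:diff}
For the motion \eqref{sde}, let $f$ be bounded with $\nu(f)=0$. Suppose that $f$ has limits $f_\pm$ at $\pm\infty$, not both zero.
\begin{description}
\item[(i)] If $\gamma>2$, then \eqref{lim} holds with $a_t=\sqrt t$ and $L$ a non-degenerate Brownian motion.
\item[(ii)] If $\gamma=2$, the same is true with $a_t=\sqrt{t\log t}$.
\item[(iii)] If $1<\gamma<2$, then \eqref{lim} holds with $a_t=t^{1/\gamma}$ and
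\[
c(\theta)=-C_{\gamma,b}\big[(-i\theta f_+)^\gamma+(-i\theta f_-)^\gamma\big],\qquad 0<C_{\gamma,b}<\infty.
\]
\end{description}
\end{thrm}

As $f_+\ge0\ge f_-$ vary, every strictly $\gamma$-stable law occurs in (iii). So for $\beta=1$ and $1<\alpha\le2$, all the laws allowed by Theorem \ref{t:class}(ii) are attained with quadratic branching and bounded $f$.

\section{Preliminaries}

Below, $C$ denotes a finite constant that may change from line to line. We use the standard facts on regular variation in \cite[Chapter 1]{BGT}.

\subsection{Excursion measures}

Since $v_t<\infty$, there are excursion measures $\N_x$ with the following properties, see \cite[Chapter 8]{Li}. Put $\N_\mu=\int\N_x\,\mu(dx)$. Under $\P_\mu$, $X_t$ is the sum of the atoms of a Poisson random measure with intensity $\N_\mu(\omega_t\in\cdot\,,\omega_t\ne0)$. Under $\N_x$, the path $\omega$ is Markov with the transition function of $X$. Also, $\N_x(\omega_t\ne0)=v_t(x)$ and $\N_x\langle g,\omega_t\rangle=T_tg(x)$.

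For $\H$-valued $g$, define
\[
V_tg(x)=\N_x\big(1-e^{-\langle g,\omega_t\rangle}\big)
\]
whenever $\langle|g|,\omega_t\rangle<\infty$ $\N_x$-a.e. Let $L^1_\H$ be the set of $\H$-valued functions in $L^1(\nu)$. For $g,h\in L^1_\H$ we have, $\nu$-a.e.,
\begin{equation}\label{basic}
|V_tg-V_th|\le T_t|g-h|,\qquad|V_tg|\le2v_t,\qquad\Re V_tg\ge V_t(\Re g)\ge0.
\end{equation}
The Markov property and the Poisson representation give
\begin{equation}\label{semi}
V_{s+t}g=V_sV_tg,\qquad V_sv_t=v_{s+t}.
\end{equation}
Thus $V_t$ is a semigroup of contractions of $L^1_\H$, and it is monotone on non-negative functions. Suppose that $g$ is not integrable, but that $q_t<\infty$ and $\langle|g|,\omega_t\rangle<\infty$ $\N_\nu$-a.e. Then $|V_tg|\le2v_t$, so $V_tg\in L^1_\H$, and \eqref{semi} still holds.

Since $|1-e^{iy}|^2=2(1-\cos y)$, the Cauchy--Schwarz inequality gives, for $g\in L^1_\H$ and real $h\in L^1(\nu)$,
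\begin{equation}\label{remove}
\|V_t(g-ih)-V_tg\|_1\le\N_\nu\big|1-e^{i\langle h,\omega_t\rangle}\big|\le\big(2q_t\Re\nu(V_t(-ih))\big)^{1/2}.
\end{equation}

\subsection{Loss of memory and averaging}

The first lemma removes the initial measure from the problem.

\begin{lemma}\label{l:tv}
The total variation distance between $\P_{t,\mu}(X_t\in\cdot)$ and $\N_\nu(\omega_t\in\cdot\mid\omega_t\ne0)$ tends to $0$.
\end{lemma}

\textbf{Proof:}
Write $\Lambda^\mu_t=\N_\mu(\omega_t\in\cdot\,,\omega_t\ne0)$. Its mass $\langle v_t,\mu\rangle$ tends to $0$. So, given $X_t\ne0$, the Poisson measure has a single atom with probability tending to $1$. It is therefore enough to compare the normalized versions of $\Lambda_t^\mu$ and $\Lambda_t^\nu$.

Fix $s>0$ and a measurable functional $0\le H\le1$. Put $h(x)=\Lambda^{\delta_x}_{t-s}(H)\le v_{t-s}(x)$ and $\tilde h=h\wedge q_t\phi$. Apply the Markov property at time $s$, and keep only the event that exactly one excursion issued from $\omega_s$ survives. This gives
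\[
\Lambda_t^\mu(H)\ge\N_\mu\big[\langle\tilde h,\omega_s\rangle e^{-\langle v_{t-s},\omega_s\rangle}\big]
\ge\langle T_s\tilde h,\mu\rangle-q_t\N_\mu\big[\langle\phi,\omega_s\rangle(1-e^{-\langle v_{t-s},\omega_s\rangle})\big].
\]
The quantity $1-e^{-\langle v_{t-s},\omega_s\rangle}$ decreases in $t$, and its $\N_\mu$-integral $\langle v_t,\mu\rangle$ tends to $0$. By dominated convergence, the last term is $o(q_t)$. Further,
\[
\langle T_s\tilde h,\mu\rangle\ge\langle\phi,\mu\rangle\nu(\tilde h)-q_t\langle\phi\rho_s,\mu\rangle,\qquad
\nu(\tilde h)\ge\Lambda^\nu_{t-s}(H)-\|v_{t-s}-q_t\phi\|_1,
\]
and the last norm is $o(q_t)$. Hence, uniformly in $H$,
\[
\frac{\Lambda_t^\mu(H)}{q_t\langle\phi,\mu\rangle}\ge\frac{\Lambda^\nu_{t-s}(H)}{q_t}-\frac{\langle\phi\rho_s,\mu\rangle}{\langle\phi,\mu\rangle}-o(1).
\]
Both normalized measures have total mass tending to $1$. Replacing $H$ by $1-H$ therefore gives the matching upper bound. The same estimates hold with $\nu$ in place of $\mu$. Use the triangle inequality, and let $t\to\infty$ and then $s\to\infty$.
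\qed

From now on we work under $\N_\nu(\cdot\mid\omega_t\ne0)$. Under this law, $\langle h,\omega_t\rangle$ has characteristic function $1-\nu(V_t(-i\theta h))/q_t$.

We call a family $g_t\in L^1_\H$ \emph{spread out} if
\[
\lim_{M\to\infty}\limsup_{t\to\infty}q_t^{-1}\nu\big(|g_t|;\,|g_t|>Mq_t\phi\big)=0.
\]
This holds whenever $|g_t|/q_t$ is dominated by a family that converges in $L^1(\nu)$.

\begin{lemma}\label{l:avg}
Let $t\to\infty$ along a sequence. Suppose that $g_t$ is spread out, $\nu(g_t)/q_t\to z$ and $s_t/t\to r>0$. Then $V_{s_t}g_t/q_t\to F_r(z)\phi$ in $L^1(\nu)$.
\end{lemma}

\textbf{Proof:}
First let $g_t=zq_t\phi$. If $z=r_0^{-1/\beta}>0$, then $\|g_t-v_{r_0t}\|_1=o(q_t)$. By \eqref{basic} and \eqref{semi},
\[
\|V_{s_t}g_t-v_{s_t+r_0t}\|_1=o(q_t),
\]
and $v_{s_t+r_0t}/q_t\to(r+r_0)^{-1/\beta}\phi=F_r(z)\phi$. Every subsequence therefore has a further subsequence along which $V_{s_t}(zq_t\phi)(x)/q_t\to F_r(z)\phi(x)$ for $\nu$-a.e.\ $x$ and all rational $z>0$. As functions of $z$, these quantities vanish at $0$, are holomorphic in $\Re z>0$, and are Lipschitz on $\H$ with constant $\phi(x)$. Vitali's theorem extends the convergence to all $z\in\H$. Dominated convergence then gives it in $L^1(\nu)$.

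In general, put $g_t'=g_t1_{\{|g_t|\le Mq_t\phi\}}$ and fix $s>0$. With $A=Mq_t\langle\phi,\omega_s\rangle$, dominated convergence gives
\begin{equation}\label{linear}
\|V_sg_t'-T_sg_t'\|_1\le\N_\nu\big(2A\wedge A^2\big)=o(q_t).
\end{equation}
Also $\|T_sg_t'-\nu(g_t')\phi\|_1\le Mq_t\bar\rho(s)$. Hence
\[
\limsup_{t\to\infty}q_t^{-1}\|V_sg_t-zq_t\phi\|_1\le M\bar\rho(s)+2\limsup_{t\to\infty}q_t^{-1}\|g_t-g_t'\|_1.
\]
The right side is arbitrarily small if we choose first $M$ and then $s$ large. Now apply the contraction $V_{s_t-s}$ and the first part of the proof.
\qed

Taking $g_t=zq_t\phi$ and $s_t=t$ shows that $q_t\langle\phi,X_t\rangle$ converges to $W$, as announced.

\subsection{Estimates on complex cumulants}

Write $R'$ for the derivative of $R$ in $z$. It is bounded on bounded subsets of $\H$, uniformly in $x$. For $w\in\H$ we have $|1-e^{-w}|\le|w|\wedge2$, and for $w\ge0$ the quantity $e^{-w}-1+w$ is comparable with $w\wedge w^2$. Hence, for $z\in\H$,
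\begin{equation}\label{Rbounds}
\Re R'(x,z)\ge0,\qquad|R(x,z)|+|z||R'(x,z)|\le CR(x,|z|).
\end{equation}

The next lemma bounds the nonlinear part of $V_tg$ in terms of $T_sg$, rather than $T_s|g|$. It keeps the cancellation in $f$, and this is why no mixing rate is needed.

\begin{lemma}\label{l:key}
Let $g$ be bounded and $\H$-valued. Then \eqref{mild} holds, and
\begin{equation}\label{key}
|V_tg-T_tg|\le\int_0^tT_{t-s}|R(T_sg)|\,ds.
\end{equation}
Under Assumption \ref{a:mech}, both statements hold $\nu$-a.e.\ for $g\in L^1_\H\cap L^\alpha(\nu)$.
\end{lemma}

\textbf{Proof:}
Let $g=\sum_{j\le m}z_j1_{B_j}$, where the $B_j$ partition $E$. Both sides of \eqref{mild} are continuous in $(z_j)\in\H^m$ and holomorphic in the interior. They agree when all $z_j>0$, hence everywhere. Uniform approximation gives \eqref{mild} for bounded $g$.

Put $e_s=V_sg-T_sg$ and $m_s=\int_0^1R'(T_sg+ue_s)\,du$. Since $\H$ is convex, $\Re m_s\ge0$. Also, $m$ is bounded on bounded time intervals. Equation \eqref{mild} becomes the linear equation
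\[
e_t=-\int_0^tT_{t-s}\big[m_se_s+R(T_sg)\big]\,ds.
\]
Its unique locally bounded solution is given by the Feynman--Kac formula
\[
e_t(x)=-\Pi_x\int_0^t\exp\Big\{\int_0^r(k-m_{t-u})(\xi_u)\,du\Big\}R(T_{t-r}g)(\xi_r)\,dr.
\]
Taking absolute values gives \eqref{key}.

For the last assertion, apply the above to $g_j=g1_{\{|g|\le j\}}$ and let $j\to\infty$. Both $|R(V_sg_j)|$ and $|R(T_sg_j)|$ are at most $C(T_s|g|)^\alpha$. By Jensen's inequality this is at most $Ce^{Cs}T_s(|g|^\alpha)$, so dominated convergence applies.
\qed

\begin{lemma}\label{l:flat}
Suppose that $R(x,z)=b(x)z^2$ and $\phi$ is bounded. If $g$ is $\H$-valued and $|g|\le M\phi$, then
\begin{equation}\label{flat}
\|V_sg-\nu(g)\phi\|_1\le CMs\|g\|_1+M\bar\rho(s).
\end{equation}
If also $g\ge0$, then $V_sg\ge e^{-CMs}T_sg$.
\end{lemma}

\textbf{Proof:}
We have $b|T_rg|^2\le CMT_r|g|$, so \eqref{key} gives $\|V_sg-T_sg\|_1\le CMs\|g\|_1$. Also $\|T_sg-\nu(g)\phi\|_1\le M\bar\rho(s)$. If $g\ge0$, then
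\[
V_sg(x)=\Pi_x\Big[\exp\Big\{\int_0^s(k-bV_{s-u}g)(\xi_u)\,du\Big\}g(\xi_s)\Big],
\]
and $bV_{s-u}g\le CM$.
\qed

\section{Proofs of Main Results}

\subsection{Proof of Theorem \ref{t:class}}

(i) The pair in \eqref{lim} is tight along the given sequence. Pass to a subsequence along which it converges. For $\theta=(\theta_1,\theta_2)\in\R^2$ and $0<r\le1$, put
\[
g^t_r=V_{rt}\big(-i\theta_1q_t\phi-i\theta_2f/a_t\big),\qquad z^t_r(\theta)=\nu(g_r^t)/q_t.
\]
Then $z_1^t\to z_1$, where $1-z_1$ is the characteristic function of the limit.

Fix $\theta$ and $r<1$. Since $|g^t_r|\le2v_{rt}$, the family $g_r^t$ is spread out and $z_r^t(\theta)$ is bounded. We have $g_1^t=V_{(1-r)t}g_r^t$. By Lemma \ref{l:avg}, every limit point $z$ of $z_r^t(\theta)$ satisfies $F_{1-r}(z)=z_1(\theta)$. As $F_{1-r}$ is injective, $z_r^t(\theta)$ converges to a limit $z_r(\theta)$. This limit is $0$ if $z_1(\theta)=0$, and otherwise
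\begin{equation}\label{zr}
z_r(\theta)^{-\beta}=z_1(\theta)^{-\beta}-1+r.
\end{equation}
Let $r\downarrow0$. By \eqref{zr}, either $|z_r(\theta)|\to\infty$, or $z_r(\theta)$ has a finite limit $\tilde c(\theta)$. The second alternative holds for $\theta$ near $0$, and $\tilde c(\theta)\to0$ as $\theta\to0$, because $z_1$ is continuous and $z_1(0)=0$.

Each $z_r^t$ has the form $\int(1-e^{i\theta\cdot y})\,\Lambda(dy)$ for a finite measure $\Lambda$ on $\R^2$. The identity $1-e^{2iy}=2(1-e^{iy})-(1-e^{iy})^2$ gives $|z_r^t(2\theta)|\le4|z_r^t(\theta)|$. Therefore the second alternative holds for every $\theta$.

For each $u>0$, the function $e^{-u\tilde c}$ is positive definite, being an iterated pointwise limit of characteristic functions. It is also continuous at $0$. So $\tilde c$ is the exponent of a L\'evy process $(L',L)$ in $\R^2$. By \eqref{zr},
\begin{equation}\label{zc}
z_r=F_r(\tilde c),\qquad0<r\le1.
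\end{equation}
In particular $1-z_1=Ee^{-\tilde cW}$, so the limit is $(L'_W,L_W)$. Its first coordinate has the law of $W$, which means that $F_1(\tilde c(\theta_1,0))=F_1(-i\theta_1)$. Hence $L'_u=u$.

The exponent $c(\theta)=\tilde c(0,\theta)$ of $L$ is determined by the limit of the second coordinate, since $F_1$ is injective. So it does not depend on the subsequence. By Lemma \ref{l:tv}, it does not depend on $\mu$.

(ii) Now $c\not\equiv0$, and \eqref{zc} holds as $t\to\infty$. Fix $r\in(0,1)$ and condition on $\omega_{rt}\ne0$. The characteristic function of $\langle f,\omega_{rt}\rangle/a_t$ is $1-z_r^t(0,\theta)q_t/q_{rt}$. It converges to
\[
1-r^{1/\beta}F_r(c(\theta))=1-F_1(r^{1/\beta}c(\theta)).
\]
On the other hand, that of $\langle f,\omega_{rt}\rangle/a_{rt}$ converges to $1-F_1(c(\theta))$. Neither limit law is $\delta_0$. By convergence of types, $a_{rt}/a_t$ has a limit $\ell(r)\in(0,\infty)$, and
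\[
r^{1/\beta}c(\theta)=c(\ell(r)\theta).
\]
This holds for all $r\in(0,1)$, so $L$ is strictly stable. Its index $\alpha$ lies in $(0,2]$, and $\ell(r)=r^{1/(\alpha\beta)}$; see \cite[Section 13]{Sato}. The case $r>1$ follows by inversion.
\qed

By part (i), to prove \eqref{lim} with a given exponent $c$ it suffices to show that, for every $\theta$,
\begin{equation}\label{goal}
q_t^{-1}\nu\big(V_t(-i\theta f/a_t)\big)\to F_1(c(\theta)).
\end{equation}
In the remaining proofs we write, for $\varepsilon>0$,
\begin{equation}\label{ue}
u_s=V_s(-i\varepsilon f),\qquad e_s=u_s+i\varepsilon T_sf.
\end{equation}
Note that $\Re e_s=\Re u_s\ge0$.

\subsection{Proofs of Theorem \ref{t:iff}, Corollary \ref{c:gap} and Theorem \ref{t:rv}}

\textbf{Proof of Theorem \ref{t:iff}:}
Replacing $f$ by $\theta f$, we may take $\theta=1$. Let $\varepsilon=q_t^{1/\alpha}$.

For fixed $x$, the functions $z\mapsto\varepsilon^{-\alpha}R(x,\varepsilon z)$ are holomorphic in $\Re z>0$. By \eqref{Rbounds} they are uniformly Lipschitz on bounded subsets of $\H$. They converge to $\kappa(x)z^\alpha$ for $z>0$, and hence locally uniformly on $\H$.

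Fix $S>0$. For each $s$, dominated convergence under $\N_x$ gives $u_s/\varepsilon\to-iT_sf$ $\nu$-a.e. Moreover, $|R(u_s)|\le Cq_t(T_s|f|)^\alpha$, and $\int_0^S\nu((T_s|f|)^\alpha)\,ds<\infty$. So \eqref{mild} yields
\begin{equation}\label{depth}
\frac{e_S}{q_t}\to h_S:=-\int_0^ST_{S-s}\big[\kappa(-iT_sf)^\alpha\big]\,ds\quad\mbox{in }L^1(\nu).
\end{equation}
In particular, $e_S$ and $\Re e_S$ are spread out. Put $c_S=\nu(h_S)$. Then $\Re c_S=|\cos(\pi\alpha/2)|\,I_f(S)$.

(i) By Lemma \ref{l:avg}, $\nu(V_{t-S}e_S)/q_t\to F_1(c_S)$. We compare $V_{t-S}e_S$ with $u_t=V_{t-S}(e_S-i\varepsilon T_Sf)$. The function $T_{t-S}(-i\varepsilon T_Sf)$ is purely imaginary, so \eqref{key} gives
\begin{equation}\label{tail}
\Re\nu\big(V_{t-S}(-i\varepsilon T_Sf)\big)\le\int_S^t\|R(-i\varepsilon T_sf)\|_1\,ds\le Cq_t\big(I_f(\infty)-I_f(S)\big).
\end{equation}
By \eqref{remove},
\[
\limsup_{t\to\infty}\big|\nu(u_t)/q_t-F_1(c_S)\big|\le C\big(I_f(\infty)-I_f(S)\big)^{1/2}.
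\]
Letting $S\to\infty$ proves \eqref{goal}. The last assertion of (i) follows because $L_W$ and $W^{1/\alpha}L_1$ have the same joint law with $W$, and $W>0$.

(ii) By \eqref{basic}, $\Re u_t\ge V_{t-S}(\Re e_S)$. So \eqref{depth} and Lemma \ref{l:avg} give
\[
\liminf_{t\to\infty}\Re\nu(u_t)/q_t\ge F_1(\Re c_S).
\]
The right side tends to $1$ as $S\to\infty$. Thus the characteristic function $\chi_t$ of $Y_t=q_t^{1/\alpha}\langle f,\omega_t\rangle$ satisfies $\limsup_t\Re\chi_t(\theta)\le0$ for every $\theta\ne0$. For $\delta>0$, Fatou's lemma then shows that
\[
E\Big(\frac{\sin(\delta Y_t/2)}{\delta Y_t/2}\Big)^2=\frac1\delta\int_{-\delta}^\delta\Big(1-\frac{|\theta|}\delta\Big)\Re\chi_t(\theta)\,d\theta\to0.
\]
Hence the probability that $|Y_t|\le1/\delta$ tends to $0$.
\qed

\textbf{Proof of Corollary \ref{c:gap}:}
The space $L^\alpha_0$ is closed and invariant under $T_t$. The semigroup is strongly continuous on it. Indeed, its norm is at most $e^{Ct}$, and $T_tf\to f$ boundedly as $t\downarrow0$ for bounded continuous $f$.

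By Theorem \ref{t:iff}, convergence for all $f\in L_0^\alpha$ is equivalent to $\int_0^\infty\|T_sf\|_\alpha^\alpha\,ds<\infty$ for all $f\in L^\alpha_0$. The Datko--Pazy theorem \cite[Chapter 4, Theorem 4.1]{Pazy} states that a strongly continuous semigroup has this property only if its norm decays exponentially. The converse is clear.
\qed

\textbf{Proof of Theorem \ref{t:rv}:}
Repeat the proof of Theorem \ref{t:iff}(i) with $\varepsilon=1/a_t$. As before, $R(x,\varepsilon z)/\psi(\varepsilon)\to\kappa(x)z^\alpha$ locally uniformly on $\H$. Potter's bounds give $\psi(\varepsilon y)\le Cy^p\psi(\varepsilon)$ for bounded $y$ and small $\varepsilon$. Since $T_s|f|\le C\phi\le C$, it follows that
\[
|R(u_s)|\le Cq_t\phi,\qquad|R(-i\varepsilon T_sf)|\le Cq_t|T_sf|^p.
\]
The first bound gives \eqref{depth}. The second gives \eqref{tail}, with right side $Cq_t\int_S^\infty\|T_sf\|_p^p\,ds$. The rest is unchanged.
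\qed

\subsection{Proof of Theorem \ref{t:slow}}

Write $I=I_f$. Lemma \ref{l:flat} gives $v_t\ge V_t(\phi/t)\ge e^{-C}\phi/t$, so $\beta=1$. Hence $a_t$ is regularly varying with index $1/\gamma<1$, and $a_t=o(t)$.

It suffices to consider $\theta>0$. Use the notation \eqref{ue} with $\varepsilon=\theta/a_t$, and put
\[
\lambda=\varepsilon^2I(1/\varepsilon)\sim\theta^\gamma q_t.
\]
No constant below depends on $\theta$. By \eqref{key} and \eqref{feel}, for all $s$ in the first two inequalities and large $s$ in the third,
\begin{equation}\label{ebounds}
\|e_s\|_1\le\varepsilon^2I(s),\qquad|e_s|\le C\varepsilon^2s\phi,\qquad\|T_sf\|_1\le C\bar\rho(s)\le CI(s)/s.
\end{equation}
Take $\delta\in(0,1)$ and $S=\delta/\varepsilon$. By \eqref{mild}, $\nu(e_S)=-\int_0^S\nu(bu_s^2)\,ds$. Since $|u_s^2+\varepsilon^2(T_sf)^2|\le C\varepsilon|e_s|$, we get
\begin{equation}\label{second}
|\nu(e_S)-\varepsilon^2I(S)|\le C\delta\,\varepsilon^2I(S).
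\end{equation}

(i) Here $I$ is slowly varying. For fixed $K>1$, the contraction property, \eqref{key} and \eqref{ebounds} give
\begin{align*}
\|V_{t-S}(-i\varepsilon T_Sf)\|_1&\le\|V_{K/\varepsilon-S}(-i\varepsilon T_Sf)\|_1\\
&\le\varepsilon\|T_{K/\varepsilon}f\|_1+\varepsilon^2\big(I(K/\varepsilon)-I(S)\big)\le(C/K+o(1))\lambda.
\end{align*}
As $K$ is arbitrary, \eqref{remove} yields $\|u_t-V_{t-S}e_S\|_1=o(q_t)$.

Next apply \eqref{flat} to $e_S$, with $M=C\delta\varepsilon$ and $s=1/\varepsilon$. Together with \eqref{feel}, \eqref{ebounds} and \eqref{second}, this gives
\[
\|V_{1/\varepsilon}e_S-\theta^2q_t\phi\|_1\le(C\delta\theta^2+o(1))q_t.
\]
Apply the contraction $V_{t-S-1/\varepsilon}$, use Lemma \ref{l:avg}, and let $\delta\downarrow0$. We obtain $\nu(u_t)/q_t\to F_1(\theta^2)$.

(ii) For fixed $r\in(0,1]$ and large $t$, \eqref{ebounds} gives
\begin{equation}\label{upper}
\|u_{rt}\|_1\le\|u_{1/\varepsilon}\|_1\le C\lambda.
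\end{equation}
With $r=1$, this shows that the characteristic functions $\chi_t$ of $\langle f,\omega_t\rangle/a_t$ satisfy $\limsup_t|1-\chi_t(\theta)|\le C\theta^\gamma$. This proves tightness. Along a convergent sequence, \eqref{zc} and \eqref{upper} give $|F_r(c(\theta))|\le C\theta^\gamma$. Letting $r\downarrow0$ gives the upper bound on $c$.

For the lower bound, fix $\delta$ so small that $C\delta\le1/2$ in \eqref{second}, and let $g=\Re e_S$. Then $0\le g\le C\varepsilon\phi$. For small $\varepsilon$ we have $\nu(g)\ge c_1\lambda$, with $c_1=\delta^{2-\gamma}/3$. Since $\gamma>1$, we can fix $K$ so large that, for small $\varepsilon$,
\[
\|T_{K/\varepsilon}g-\nu(g)\phi\|_1\le C\varepsilon\bar\rho(K/\varepsilon)\le CK^{1-\gamma}\lambda\le c_1\lambda/2.
\]
By Lemma \ref{l:flat},
\[
V_{K/\varepsilon}g\ge g':=e^{-CK}\big(T_{K/\varepsilon}g\wedge c_1\lambda\phi\big).
\]
The family $g'$ is spread out, and $\nu(g')\ge c_2\lambda$ with $c_2=e^{-CK}c_1/2$. By \eqref{basic} and monotonicity, $\Re u_{rt}\ge V_{rt-S-K/\varepsilon}\,g'$. Lemma \ref{l:avg} and \eqref{zc} now give
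\[
\Re F_r(c(\theta))\ge F_r(c_2\theta^\gamma).
\]
Letting $r\downarrow0$ gives $\Re c(\theta)\ge c_2\theta^\gamma$. The last sentence of the theorem follows from convergence of types and Theorem \ref{t:class}(ii).
\qed

\subsection{Proof of Theorem \ref{t:diff}}

Put $\bar x=1+|x|$, and let $\tau$ be the first time that $\xi$ hits $0$. Up to time $\tau$, the process $1+|\xi|$ is a Bessel process $B$ of dimension $2-2\gamma$. Started from $y$, $B$ hits $0$ at a time $\tau_0$ distributed as $y^2/(2\Gamma)$, where $\Gamma$ has the gamma distribution with shape $\gamma$; see \cite{GY}. Hence
\[
p(s,y):=P_y(\tau_0>s)\le C\big(1\wedge(y^2/s)^\gamma\big).
\]
We will use the change of variables $x=\pm(\sqrt r\,y-1)$. Under it, on each half-line,
\begin{equation}\label{change}
\nu(dx)=(\gamma-1)r^{1-\gamma}y^{1-2\gamma}dy,\qquad y\ge r^{-1/2}.
\end{equation}

Start one copy of $\xi$ from $x$ and another from $\nu$. Run them independently until their absolute values meet. Then let them move together, or as mirror images, until they reach $0$, and together afterwards. They have coalesced by the time that the copy which started farther out hits $0$. Using \eqref{change} with $r=s$, we obtain
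\begin{equation}\label{mix}
\rho_s(x)\le C\big(p(s,\bar x)+(1+s)^{1-\gamma}\big),\qquad\bar\rho(s)\le C(1+s)^{1-\gamma}.
\end{equation}
In particular, Assumption \ref{a:erg} holds, and $|T_sf|\le C\rho_s$.

By Brownian scaling and the strong Markov property at $\tau$, we have $T_sf(\pm(\sqrt s\,y-1))\to f_\pm p(1,y)$ as $s\to\infty$. With \eqref{change} and \eqref{mix}, this gives
\[
s^{\gamma-1}\|T_sf\|_2^2\to(\gamma-1)(f_+^2+f_-^2)\int_0^\infty p(1,y)^2y^{1-2\gamma}dy\in(0,\infty).
\]
Indeed, the first term of the bound on $\rho_s$ provides domination, and the second contributes $O(s^{1-\gamma})$ to the left side. So (i) follows from Theorem \ref{t:iff}, and (ii) from Theorem \ref{t:slow}(i).

Now let $\gamma<2$, so that $I_f(s)\le Cs^{2-\gamma}$ for $s\ge1$. Replacing $f$ by $\theta f$, we may take $\theta=1$. Put $r=t^{1/\gamma}$, and use the notation \eqref{ue} with $\varepsilon=1/r$. Fix $K\ge1$. We compute the limit of $r^\gamma\nu(u_{Kr})$.

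\medskip
\emph{Step 1: the region near the origin.}
For $s\le Kr$, \eqref{key} and \eqref{mix} give $\|e_s\|_1\le C_Kr^{-\gamma}$ and
\begin{equation}\label{near}
r|e_s(x)|\le\frac Cr\Big(I_f(Kr)+\int_0^{Kr}\rho_u(x)\,du\Big)\le\frac{C\bar x^2}r+o(1),
\end{equation}
uniformly in $x$ and $s$. Also, $\int_0^{Kr}(T_sf(x))^2ds\le C\bar x^2+o(r^{2-\gamma})$, and
\[
\nu(\bar x^2;\,\bar x<\delta\sqrt r)\le C\delta^{4-2\gamma}r^{2-\gamma}.
\]
Since $|u_s|^2\le2r^{-2}(T_sf)^2+2|e_s|^2$, we conclude that
\begin{equation}\label{small}
\limsup_{r\to\infty}r^\gamma\int_0^{Kr}\nu\big(|u_s|^2;\,\bar x<\delta\sqrt r\big)\,ds\le C_K(\delta^{4-2\gamma}+\delta^2).
\end{equation}
By \eqref{mix} and \eqref{near}, we also have $ru_{rs}(0)\to0$, uniformly for $s$ in compact subsets of $(0,K]$.

\medskip
\emph{Step 2: the region far from the origin.}
Let $U_z(s,y)$ be the cumulant $V_sz(y)$ of the superprocess with mechanism $bz^2$ whose motion is $B$ killed at $\tau_0$. Here $z\in\H$ is a constant function. Thus
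\[
U_z(s,y)=zp(s,y)-bE_y\int_0^{s\wedge\tau_0}U_z(s-u,B_u)^2du.
\]
Put $w^r_\pm(s,y)=ru_{rs}(\pm(\sqrt r\,y-1))$. These functions are bounded by $\|f\|_\infty$. Let $\tau^r$ be the time at which $B$ hits $r^{-1/2}$. By \eqref{mild}, the strong Markov property and scaling,
\begin{align*}
w^r_\pm(s,y)={}&E_y\big[-if(\pm(\sqrt rB_s-1));\,s<\tau^r\big]+E_y\big[ru_{r(s-\tau^r)}(0);\,\tau^r\le s\big]\\
&-bE_y\int_0^{s\wedge\tau^r}w^r_\pm(s-u,B_u)^2du.
\end{align*}
As $r\to\infty$, we have $\tau^r\uparrow\tau_0$. The first term tends to $-if_\pm p(s,y)$, and the second tends to $0$ by Step 1. Along any sequence $r\to\infty$, the bounded function $\Delta=\limsup|w^r_\pm-U_{-if_\pm}|$ therefore satisfies
\[
\Delta(s,y)\le C\int_0^sE_y[\Delta(s-u,B_u);\,u<\tau_0]\,du.
\]
Iterating this inequality gives $\Delta=0$.

We have $\nu(u_{Kr})=-b\int_0^{Kr}\nu(u_s^2)\,ds$. By \eqref{change}, \eqref{small} and dominated convergence on $\{y\ge\delta\}$,
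\begin{equation}\label{JK}
r^\gamma\nu(u_{Kr})\to-b(\gamma-1)\big[J_K(-if_+)+J_K(-if_-)\big],
\end{equation}
where
\[
J_K(z)=\int_0^K\!\!\int_0^\infty U_z(s,y)^2y^{1-2\gamma}\,dy\,ds.
\]
These integrals converge absolutely, even for $K=\infty$. Indeed, \eqref{basic} and \eqref{semi} give
\[
|U_z(s,y)|\le\Big(|z|\wedge\frac4{bs}\Big)p(s/2,y),
\]
and $\int_0^\infty p(s/2,y)^2y^{1-2\gamma}dy=Cs^{1-\gamma}$ with $1<\gamma<2$. So $J_\infty$ is continuous on $\H$ and holomorphic in its interior. The scaling relation $U_{\ell z}(s,y)=\ell U_z(\ell s,\sqrt\ell\,y)$ for $\ell>0$ gives $J_\infty(\ell)=\ell^\gamma J_\infty(1)$. Hence $J_\infty(z)=z^\gamma J_\infty(1)$ on $\H$, and $J_\infty(1)>0$.

\medskip
\emph{Step 3: later times.}
We have $|u_{Kr}|\le2/(bKr)$, and $\|u_{Kr}\|_1\le\|u_r\|_1\le Cr^{-\gamma}$ with $C$ independent of $K$. By \eqref{flat} with $s=r$,
\[
\|u_{(K+1)r}-\nu(u_{Kr})\|_1\le Cr^{-\gamma}/K.
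\]
Recall that $q_t=r^{-\gamma}/b$. Set $C_{\gamma,b}=b^2(\gamma-1)J_\infty(1)$, and let $c$ be as in (iii). By \eqref{JK},
\[
\lim_{K\to\infty}\limsup_{t\to\infty}q_t^{-1}\|u_{(K+1)r}-c(1)q_t\|_1=0.
\]
Applying the contraction $V_{t-(K+1)r}$ and Lemma \ref{l:avg} proves \eqref{goal}.
\qed

\subsection{Proof of Theorem \ref{t:part}}

Subsections 2.1, 2.2 and 3.1 do not use the form of $R$. They therefore apply unchanged to non-local superprocesses.

For a particle system, take $\N_x=\P_{\delta_x}$. Replace $\H$, as the range of functions, by the disc $\{|1-z|\le1\}\subset\H$, and replace $V_t$ by
\[
G_tg(x)=\N_x\Big(1-\prod_{y\in\omega_t}(1-g(y))\Big).
\]
The cumulant $\N_x(1-e^{i\langle h,\omega_t\rangle})$ is now $G_t(1-e^{ih})(x)$. Properties \eqref{basic} and \eqref{semi} hold for $G_t$, with $\Re G_tg\ge G_t(1-|1-g|)$ as the last inequality of \eqref{basic}. Estimate \eqref{linear} holds because, for $g_j$ in the disc and $A=\sum|g_j|$,
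\[
\Big|1-\prod(1-g_j)-\sum g_j\Big|\le2A\wedge A^2.
\]
In Lemma \ref{l:tv}, replace $e^{-\langle v_{t-s},\omega_s\rangle}$ by $\prod_{y\in\omega_s}(1-v_{t-s}(y))$, and replace excursions by the families of individual particles. In Lemma \ref{l:avg}, replace $zq_t\phi$ by $1-e^{-zq_t\phi}$, which differs from it by $o(q_t)$ in $L^1(\nu)$. With these changes the proofs of both lemmas, and of Theorem \ref{t:class}, go through.

We turn to the second assertion. In both settings the conditional variance formula gives
\[
\sigma^2_{s+r}(f)=\sigma_s^2(f)+\sigma_r^2(T_sf).
\]
So $\sigma_s^2(f)$ is non-decreasing, and $\sigma_r^2(T_Sf)\le\sigma^2-\sigma_S^2(f)$. Take $\theta=1$ and $\varepsilon=q_t^{1/2}$. Let $u_s(x)=\N_x(1-e^{i\varepsilon\langle f,\omega_s\rangle})$, and define
\[
e_S=u_S+i\varepsilon T_Sf\quad\mbox{for superprocesses},\qquad
e_S=1-(1-u_S)e^{-i\varepsilon T_Sf}\quad\mbox{for particles}.
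\]
By Taylor's formula and dominated convergence, $e_S/q_t\to\frac12\Var_{\delta_\cdot}\langle f,X_S\rangle$ in $L^1(\nu)$. For particles, $(1-|1-u_S|)/q_t$ has the same limit. This replaces \eqref{depth}, and the proof of Theorem \ref{t:iff}(ii) settles the case $\sigma^2=\infty$.

Suppose that $\sigma^2<\infty$. The $L^1(\nu)$ distance from $u_t$ to $V_{t-S}e_S$, or to $G_{t-S}e_S$, is at most $\N_\nu|1-e^{i\varepsilon\langle T_Sf,\omega_{t-S}\rangle}|$. By the Cauchy--Schwarz inequality, this is at most
\[
\varepsilon\big(q_{t-S}\,\sigma^2_{t-S}(T_Sf)\big)^{1/2}+\nu\big(v_{t-S}\,(2\wedge\varepsilon|T_tf|)\big).
\]
The second term comes from centring, and is needed only for particles. It is $o(q_t)$, because $v_{t-S}/q_t\to\phi$ and $\varepsilon T_tf\to0$ in $L^1(\nu)$. By Lemma \ref{l:avg},
\[
\limsup_{t\to\infty}\big|\nu(u_t)/q_t-F_1(\sigma_S^2(f)/2)\big|\le\big(\sigma^2-\sigma_S^2(f)\big)^{1/2}.
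\]
Letting $S\to\infty$ completes the proof.
\qed

\end{document}
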